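\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Convergence to the ideal free distribution]{Convergence to the ideal free distribution\\ for any number of fitness-driven species}
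\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize
{\bf Abstract.}
The fitness-driven dispersal of $N$ interacting species is a Hellinger-Kantorovich gradient flow and a degenerate cross-diffusion system without comparison principle. Kondratyev, Monsaingeon and Vorotnikov conjectured that, under their coexistence condition, its solutions converge exponentially to the ideal free distribution whenever all species are initially present. We prove this for every $N$ in habitats of dimension one and two, where we also treat competitive exclusion. In any dimension we show that every weak solution becomes classical after a finite time and converges to the ideal free distribution of the species which are then alive. This yields the conjecture in all dimensions for locally bounded solutions, and for all solutions when the interaction matrix is constant with equal positive off-diagonal entries, in particular for two competing species.
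\end{quote}

\section{Introduction}

The Hellinger-Kantorovich distance was introduced independently in \cite{CPSV,KMV1,LMS}. It extends optimal transport to measures of different masses, and it turns a number of reaction-diffusion equations into gradient flows. The motivating example of Kondratyev, Monsaingeon and Vorotnikov \cite{KMV1} comes from ecology \cite{Cos}: individuals reproduce at a rate equal to their \emph{fitness} and move up its gradient. For $N$ species with densities $u=(u_1,\dots,u_N)$ in a habitat $\Omega\subset\R^d$ the model reads \cite{KMV2}
\begin{equation}\label{eq:sys}
\p_tu_i=-\dive(u_i\nabla f_i)+u_if_i\ \text{ in }\Omega,\qquad u_i\p_\nu f_i=0\ \text{ on }\p\Omega,\qquad f=m-Au .
\end{equation}
The vector $m(x)$ describes the resources, and the symmetric positive definite matrix $A(x)$ the interactions. This is the gradient flow of a convex quadratic entropy $\E$, whose minimizer $u^\infty$ is the \emph{ideal free distribution}. The model was designed to answer one question: do populations which follow only local information find this distribution?

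For $N=1$ and $m>0$ they do \cite{CW}, at an exponential rate \cite{KMV1}; see \cite{KV} for general scalar equations, and \cite{LTW} for two species of which only one is fitness-driven. The scalar proof combines an entropy-entropy production inequality with a lower bound for the mass, and the lower bound comes from the comparison principle. For systems, the inequality was established in \cite{KMV3} under a coexistence condition, recalled below as (C). But there is no comparison principle, and the flow has $2^N-1$ further steady states, in which some species are extinct. In \cite{KMV2} the estimate
\begin{equation}\label{eq:conj}
\E(u(t))\le e^{-\gamma t}\E(u^0)\qquad\text{for all }t\ge0\text{ and some }\gamma>0
\end{equation}
was therefore proved only for data whose entropy lies below that of all these states. It was conjectured there, after Theorem 2, that \eqref{eq:conj} holds whenever no component of $u^0$ vanishes identically. To our knowledge this has remained open for every $N\ge2$, even on an interval. The difficulty is that a rare species hardly diffuses: it is essentially transported by the others. It could thus be trapped in a small overcrowded region and die out, although its fitness is positive in almost all of the habitat.

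In this paper we prove the conjecture for every $N$ when $d\le2$ (Theorem~\ref{th:conj}). We show that the double logarithm of the inverse mass of a rare species can increase only at the expense of entropy. This gives a quantitative persistence principle for each single species (Theorem~\ref{th:pers}). It also gives convergence without the coexistence condition, for instance for \emph{all} constant $A$ and $m$ (Theorem~\ref{th:excl}). The global stability of symmetric Lotka-Volterra systems \cite{Goh,Mac} thus survives fitness-driven dispersal.

In arbitrary dimension we prove, under (C), that every weak solution becomes classical after a finite time. From then on each species is either absent or everywhere positive, and the solution converges in $\cC^2$ at an exponential rate independent of the data (Theorem~\ref{th:reg}). In particular no species can die out asymptotically without having vanished in finite time. The conjecture follows in all dimensions for locally bounded solutions. It also follows for all solutions when $A$ is constant with equal positive off-diagonal entries, which includes any two competing species (Theorem~\ref{th:alld}). One case is left open: for $d\ge3$ and general $A$, we do not exclude that an unbounded weak solution loses a species in finite time.

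Several ideas are borrowed. Our starting point, Proposition~\ref{prop:cap}, is a capacitary refinement of the inequality of \cite{KMV3}. We combine it with Trudinger's inequality \cite{Tru} and with a logarithmic Gr\"onwall argument in the manner of Yudovich \cite{Yud}. Eventual regularity of weak solutions goes back to Leray \cite{Ler}. Our proof of it uses a relative entropy, as in weak-strong uniqueness theorems \cite{LM2}, and an invariant cone, as in the theory of inertial manifolds \cite{FST}. The partial regularity theory of \cite{BRZ} does not apply here, since it needs bounded solutions and nondegenerate diffusion. Finally, the entropies in the Appendix extend the polynomial ones which Lauren\c cot and Matioc \cite{LM1} found for two species.

The paper is organized as follows. Section~\ref{sec:flow} describes the equilibria and the states of small dissipation. Section~\ref{sec:2d} treats persistence and convergence for $d\le2$, and Section~\ref{sec:reg} treats arbitrary dimensions. Three auxiliary results are proved in the Appendix (Section~\ref{sec:app}).

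\subsection*{Notation and conventions}
\begin{itemize}
\item The domain $\Omega$ is bounded, connected and smooth, with outer normal $\nu$. The functions $m$ and $A=(a_{ij})$ are smooth on $\Ob$, and $A(x)$ is symmetric and positive definite. No sign is imposed on their entries.
\item We write $\R^N_+=[0,\infty)^N$ and $f(x,z)=m(x)-A(x)z$. Neighborhoods are relative to $\Ob\times\R^N_+$.
\item For $I\subset\{1,\dots,N\}$, $z_I$ and $A_I$ are the corresponding subvector and principal submatrix.
\item Integrals without a domain are over $\Omega$, and $P_\tau$ is the Neumann heat semigroup of $\Omega$.
\item The smooth cutoff $\vartheta:[0,\infty)\to[0,1]$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
\item Unless stated otherwise, the positive constants $c,C$ depend only on $\Omega,A,m$.
\end{itemize}

\section{The gradient flow and its equilibria}\label{sec:flow}

\subsection{Definition and first properties}

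The ideal free distribution $u^\infty(x)$ is the minimizer of $\frac12A(x)z\cdot z-m(x)\cdot z$ over $\R^N_+$. It is characterized by $u_i^\infty\ge0$, $f_i(x,u^\infty)\le0$ and $u_i^\infty f_i(x,u^\infty)=0$ for all $i$. The entropy is
$$
\E(u)=\int e(x,u),\qquad e(x,z)=\tfrac12A(z-u^\infty)\cdot(z-u^\infty)-f(x,u^\infty)\cdot z .
$$
Both terms of $e$ are nonnegative on $\R^N_+$, and $\nabla_ze=-f$. The dissipation is
$$
\D(u)=\int(G+r),\qquad G=\sum_iu_i|\nabla f_i|^2,\qquad r=\sum_iu_if_i^2 .
$$
A \emph{state} is a function $u\in H^1(\Omega;\R^N_+)$ with $\D(u)<\infty$.

\begin{defi}\label{def:sol}
A \emph{solution} with datum $u^0=u(0)$ is a weakly continuous curve $u:[0,\infty)\to L^2(\Omega;\R^N_+)$ in $L^2_{loc}([0,\infty);H^1)$ such that
\begin{equation}\label{eq:weak}
\Big[\int u_i\varphi\Big]_s^t=\int_s^t\!\!\int u_i(\p_t\varphi+\nabla f_i\cdot\nabla\varphi+f_i\varphi)
\end{equation}
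for all $i$, $s\le t$ and $\varphi\in\cC^1([s,t]\times\Ob)$, and such that
\begin{equation}\label{eq:EDI}
\E(u(t))+\int_s^t\D(u)\le\E(u(s))\qquad\text{for all }t\ge s
\end{equation}
holds for $s=0$ and for a.e. $s>0$. A time $s$ is \emph{regular} if \eqref{eq:EDI} holds and $u(s)$ is a state.
\end{defi}

These are the weak solutions constructed in \cite[Theorem 1]{KMV2} for all nonnegative $u^0\in L^2$. (The case $s=0$ of \eqref{eq:EDI} comes with that construction, whose approximations start from $u^0$, and all $t$ are reached by lower semicontinuity.) We need no uniqueness, since our results concern every solution. Almost all times are regular. The masses $M_i(t)=\int u_i(t)$ are Lipschitz functions, and
\begin{equation}\label{eq:basic}
\begin{gathered}
\|u(t)\|_{L^2}^2\le C(1+\E(u^0)),\qquad\int_0^\infty\D\le\E(u^0),\\
M_i'=\int u_if_i,\qquad|M_i'|^2\le M_i\D .
\end{gathered}
\end{equation}

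For $I\subset\{1,\dots,N\}$ define $u^I$ by $u^I_I=A_I^{-1}m_I$ and $u^I_j=0$ for $j\notin I$. For $j\notin I$ the \emph{invasion rate} is $f^I_j(x)=f_j(x,u^I(x))$. By Cramer's rule and the Schur complement formula,
\begin{equation}\label{eq:schur}
u_j^{I\cup\{j\}}\det A_{I\cup\{j\}}=\det\begin{pmatrix}A_I&m_I\\(a_{ji})_{i\in I}&m_j\end{pmatrix}=f_j^I\det A_I .
\end{equation}
We consider two conditions.
\begin{itemize}
\item[(C)] All invasion rates are positive on $\Ob$.
\item[(S)] Each invasion rate is positive on $\Ob$, or negative on $\Ob$, or identically zero.
\end{itemize}
By \eqref{eq:schur}, (C) is the determinant hypothesis of \cite{KMV2,KMV3}. It implies $u^\infty=A^{-1}m>0$, and for $N=1$ it means $m>0$. The weaker condition (S) always holds for constant coefficients.

The set of \emph{local equilibria} is
$$
\Sigma=\{(x,z)\in\Ob\times\R^N_+:\ z_if_i(x,z)=0\text{ for all }i\}.
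$$
If $(x,z)\in\Sigma$, then $z=u^I(x)$ with $I=\{i:z_i>0\}$. Hence $\Sigma$ is compact and has finite fibers. Call $I$ \emph{feasible} if $u_i^I>0$ on $\Ob$ for all $i\in I$. Under (S), formula \eqref{eq:schur} shows that $\Sigma$ is the disjoint union of the graphs of the feasible $u^I$, one of which is $u^\infty$. Under (C) every $I$ is feasible.

\subsection{States with small dissipation}

The dissipation does not control $\nabla u$. It does control the gradient of suitable quadratic functions of $u$. As a result, a state stays close to one piece of $\Sigma$ outside a set of capacity $O(\D)$.

\begin{prop}\label{prop:cap}
Let $\Sigma$ be the disjoint union of compact sets $\Sigma_1,\dots,\Sigma_n$ with open neighborhoods $O_1,\dots,O_n$. There is $C$, depending also on these sets, such that for every state $u$ there exist an index $k$ and $\psi\in H^1(\Omega)$ with
\begin{equation}\label{eq:cap}
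\|\psi\|_{H^1}^2\le C\D(u),\qquad\psi^2\ge(1+|u|)^3\ \text{ a.e. on }\{x:(x,u(x))\notin O_k\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: two pointwise bounds.} For large $|u|$ we have $c|u|^4\le(u\cdot f)^2\le r\sum_iu_i$. Also $r$ vanishes only on $\Sigma$. So for every neighborhood $O$ of $\Sigma$,
\begin{equation}\label{eq:r}
r\ge c_O(1+|u|)^3\qquad\text{where }(x,u)\notin O.
\end{equation}
In particular $\int(1+|u|)^3\le C(1+\D)$.

For a fixed $\zeta\in\R^N_+$ let $Q_\zeta(x,z)=A(x)(z-\zeta)\cdot(z-\zeta)$. By the symmetry of $A$,
$$
\nabla[Q_\zeta(x,u(x))]=-2\sum_i(u_i-\zeta_i)\nabla f_i+O(1+|u|^2).
$$
If $u_i\ge\zeta_i/2$, then $|u_i-\zeta_i|\le u_i$. Therefore
\begin{equation}\label{eq:gradQ}
|\nabla[Q_\zeta(x,u)]|\le C\big(|u|^{1/2}G^{1/2}+1+|u|^2\big)\qquad\text{where }u\ge\zeta/2\text{ componentwise}.
\end{equation}

\emph{Step 2: separating functions.} Fix $k$ and $x_0\in\Ob$, and let $F$ be the finite, possibly empty, fiber of $\Sigma_k$ over $x_0$. By compactness there are $\delta>0$ and a neighborhood $V$ of $x_0$ with the following properties. The sets $\{x\in V,\ Q_\zeta\le2\delta\}$, $\zeta\in F$, are disjoint, lie in $O_k\cap\{z\ge\zeta/2\}$, and do not meet $\Sigma\setminus\Sigma_k$. Every point of $\Sigma_k$ over $V$ satisfies $Q_\zeta<\delta$ for some $\zeta\in F$.

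Glue the functions $\sum_{\zeta\in F}\vartheta(Q_\zeta/\delta)$ by a finite partition of unity in $x$. The result $\Theta_k(x,z)\in[0,1]$ equals $1$ near $\Sigma_k$, and vanishes near $\Sigma\setminus\Sigma_k$ and outside $O_k$. With $\Lambda>1+\max_\Sigma Q_0^{3/4}$ put
$$
\Psi_k=1-\Theta_k+(Q_0^{3/4}-\Lambda)_+,\qquad\psi_k(x)=\Psi_k(x,u(x)).
$$
Then $\Psi_k^2\le C(1+|z|)^3$ everywhere, and $\Psi_k^2\ge c(1+|z|)^3$ outside $O_k$. There is a neighborhood $O$ of $\Sigma$ at each point of which all the $\Psi_k$ belong to $\{0,1\}$ and one of them is $0$.

By \eqref{eq:gradQ}, $\psi_k\in H^1$ and $|\nabla\psi_k|^2\le C(G+(1+|u|)^3)$. Moreover $\nabla\psi_k=0$ a.e. where $(x,u)\in O$. Hence \eqref{eq:r} gives $\int|\nabla\psi_k|^2\le C\D$.

\emph{Step 3: choice of $k$.} By \eqref{eq:r} there is $\eps>0$ such that $\D\le\eps$ forces $(x,u)\in O$ on at least half of $\Omega$. In this case some $\psi_k$ vanishes on a set of measure at least $|\Omega|/2n$, and Poincar\'e's inequality gives $\int\psi_k^2\le C\D$. If $\D>\eps$, then $\int\psi_k^2\le C(1+\D)\le C\D$ for every $k$. A fixed multiple of $\psi_k$ satisfies \eqref{eq:cap}.
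\end{proof}

Assume (S) for the rest of this section. We apply Proposition~\ref{prop:cap} to the graphs of the feasible $u^I$, with $O_I=\{|z-u^I(x)|<\delta\}$. The vectors $\int u^I\in\R^N$ are distinct, because their supports are. We fix $\delta$ so small that they are more than $3\delta|\Omega|$ apart, and that on $O_I$ we have $z_i\ge c$ for $i\in I$, and $f_j\ge c$ whenever $f_j^I>0$. A state \emph{has type $I$} if \eqref{eq:cap} holds with $O_I$. We call $u^\infty$ \emph{nondegenerate} if $f_j(x,u^\infty)<0$ wherever $u_j^\infty=0$; this is automatic under (C).

\begin{lem}\label{lem:eep}
Let $u$ be a state of type $I$. If $f_j^I>0$, then $\int u_j\le C\D(u)$. If $u^I=u^\infty$, then $\E(u)^{3/2}\le C\D(u)$, and $\E(u)\le C\D(u)$ in the nondegenerate case. In particular, under (C) every state satisfies
\begin{equation}\label{eq:eep}
\D(u)\ge c\min\Big\{\E(u),\int u_1,\dots,\int u_N\Big\}.
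\end{equation}
\end{lem}

Inequality \eqref{eq:eep} is a version of the result of \cite{KMV3}.

\begin{proof}
Where $(x,u)\notin O_I$, each of $u_j$, $e$ and $e^{3/2}$ is at most $C\psi^2$. It remains to bound them by $Cr$ where $(x,u)\in O_I$. For $u_j$ this follows from $f_j\ge c$. If $u^I=u^\infty$, convexity and the Cauchy-Schwarz inequality give
$$
e^2\le\big(f\cdot(u-u^\infty)\big)^2\le Cr\Big(|u-u^\infty|^2+\sum_{j\notin I}u_j\Big).
$$
The last bracket is at most $Ce^{1/2}$, and at most $Ce$ in the nondegenerate case.
\end{proof}

\begin{lem}\label{lem:limit}
For every solution there is a feasible $I$ such that $M(t)\to\int u^I$ as $t\to\infty$, and $u(t_n)\to u^I$ in $L^2$ along some regular times $t_n\to\infty$. At every large regular time, either $\D\ge c$ or $u(t)$ has type $I$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:cap}, with neighborhoods of an arbitrary radius $\delta'$, gives
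$$
\min_{I\text{ feasible}}\|u-u^I\|_{L^2}^2\le\delta'^2|\Omega|+C_{\delta'}\D(u).
$$
By \eqref{eq:basic} there are regular times $t_n\in[n,n+1]$ with $\D(u(t_n))\to0$, and the oscillation of $M$ on $[n,n+1]$ tends to zero. So the continuous curve $M(t)$ approaches the finite set of the vectors $\int u^I$, and it converges to one of them. Then $u(t_n)\to u^I$ for this $I$. Finally, if $u(t)$ has type $I'$, then $|M(t)-\int u^{I'}|\le\delta|\Omega|+C\D$. For large $t$ and small $\D$ this forces $I'=I$.
\end{proof}

\section{Persistence and convergence in dimensions one and two}\label{sec:2d}

\subsection{Persistence}

Our first result says that a species persists if it can invade every local equilibrium from which it is absent. Nothing is assumed about the other species.

\begin{theo}\label{th:pers}
Let $d\le2$, and assume that $f_j>0$ on $\Sigma\cap\{z_j=0\}$. For each $E>0$ there are $c_E,C_E>0$ such that every solution with $\E(u^0)\le E$ satisfies
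$$
M_j(t)\ge c_E\min\big\{1,\ M_j(0)^{C_E}e^{ct}\big\}\qquad\text{for all }t\ge0 .
$$
\end{theo}

The proof rests on the following lemma, which holds for arbitrary $A$, $m$ and $j$.

\begin{lem}\label{lem:log}
Let $d\le2$ and $\E(u^0)\le E$. For a large constant $K=K(E)$ put $L_j=\log(K/M_j)\ge1$. At a.e. time with $M_j>0$,
\begin{equation}\label{eq:L1}
|L_j'|\le C+C\D L_j .
\end{equation}
In particular $M_j$ is either always positive or always zero.

Fix moreover sets $\Sigma_k,O_k$ as in Proposition~\ref{prop:cap}, and $\eps>0$. At a.e. time with $M_j>0$ at which either $\D\ge\eps$, or \eqref{eq:cap} holds with a set $O_k$ on which $f_j\ge\eps$, we have
\begin{equation}\label{eq:L2}
L_j'\le-\eps+C\D L_j ,
\end{equation}
where $C$ depends also on $\eps$ and on the sets.
\end{lem}

\begin{proof}
By Trudinger's inequality \cite{Tru}, $\|e^{c\psi^2}\|_{L^2}\le C$ whenever $\|\psi\|_{H^1}\le1$. For such $\psi$, Jensen's inequality gives
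$$
\exp\Big(\frac c{M_j}\int u_j\psi^2\Big)\le\frac1{M_j}\int u_je^{c\psi^2}\le\frac{C\|u_j\|_{L^2}}{M_j}\le\frac K{M_j}.
$$
By homogeneity, the function $\psi$ in \eqref{eq:cap} satisfies
\begin{equation}\label{eq:tru}
\int u_j\psi^2\le C\D M_jL_j .
\end{equation}
Recall that $L_j'=-M_j^{-1}\int u_jf_j$. Proposition~\ref{prop:cap}, with $n=1$ and a bounded $O_1$, gives $|f_j|\le C+C\psi^2$. This proves \eqref{eq:L1}. Since $\D$ is integrable, $L_j$ is bounded on every bounded interval on which $M_j>0$. Hence $\{M_j>0\}$ is both open and closed in $[0,\infty)$.

If $\D\ge\eps$, then \eqref{eq:L2} follows from \eqref{eq:L1} and $L_j\ge1$. In the other case $f_j\ge\eps-C\psi^2$ a.e. in $\Omega$, and we use \eqref{eq:tru} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pers}]
We may assume $M_j(0)>0$. The compact sets $\Sigma_1=\Sigma\cap\{z_j=0\}$ and $\Sigma_2=\Sigma\cap\{f_j=0\}$ cover $\Sigma$, and they are disjoint by assumption. For small $c_0>0$ they have the neighborhoods $O_1=\{f_j>c_0\}$ and $O_2=\{z_j>c_0\}$.

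Let $\mu=c_0|\Omega|/2$, and consider a regular time with $M_j\le\mu$. If \eqref{eq:cap} holds with $k=2$, then $\psi^2\ge1$ on at least half of $\Omega$, so $\D\ge c$. Thus \eqref{eq:L2} applies for both values of $k$:
$$
L_j'\le-c+C\D L_j\qquad\text{a.e. on }\{L_j\ge L_*\},\qquad L_*=\log(K/\mu).
$$
Put $Z(t)=L_j(t)\exp(-C\int_0^t\D)$ and $C_E=e^{CE}$. By \eqref{eq:basic}, $Z\le L_j\le C_EZ$, and $Z'\le-c/C_E$ a.e. on $\{Z>L_*\}$. Hence $Z(t)\le\max\{L_*,L_j(0)-ct/C_E\}$, and
$$
L_j(t)\le\max\{C_EL_*,\ C_EL_j(0)-ct\}.
$$
This is the claim.
\end{proof}

\subsection{Convergence to the ideal free distribution}

We can now prove the conjecture of \cite{KMV2} for $d\le2$.

\begin{theo}\label{th:conj}
Let $d\le2$, let $N$ be arbitrary, and assume (C). If no component of $u^0$ vanishes identically, then every solution satisfies \eqref{eq:conj}. The rate $\gamma$ depends only on $\Omega,A,m$, an upper bound for $\E(u^0)$, and a positive lower bound for the initial masses.
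\end{theo}

\begin{proof}
Under (C), Theorem~\ref{th:pers} applies to every $j$, so all masses are bounded from below uniformly in time. Since $\E(u(t))\le\E(u^0)$, inequality \eqref{eq:eep} gives $\D\ge\gamma\E$ at a.e. time. We conclude by \eqref{eq:EDI} and Gr\"onwall's lemma.
\end{proof}

Without (C), the ideal free distribution may exclude some species. The flow still selects it.

\begin{theo}\label{th:excl}
Let $d\le2$ and assume (S); for example, let $A$ and $m$ be constant. If no component of $u^0$ vanishes identically, then every solution satisfies $\|u(t)-u^\infty\|_{L^2}=O(1/t)$ as $t\to\infty$. If $u^\infty$ is nondegenerate, then $\|u(t)-u^\infty\|_{L^2}=O(e^{-ct})$.
\end{theo}

\begin{proof}
Let $I$ be given by Lemma~\ref{lem:limit}, and suppose that $u^I\ne u^\infty$. By the characterization of $u^\infty$ and by (S), there is $j\notin I$ with $f_j^I>0$ on $\Ob$. The mass $M_j$ is always positive by Lemma~\ref{lem:log}. By the last assertion of Lemma~\ref{lem:limit}, \eqref{eq:L2} holds at a.e. large time. Hence $(\log L_j)'\le C\D$, and $L_j$ is bounded. This contradicts $M_j(t)\to\int u_j^I=0$.

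So $u^I=u^\infty$, and $\E(u(t))\to0$ by \eqref{eq:EDI}. By Lemmas~\ref{lem:eep} and~\ref{lem:limit}, at a.e. large time $\D\ge c\E^{3/2}$, and $\D\ge c\E$ in the nondegenerate case. The rates follow from \eqref{eq:EDI} and $\|u-u^\infty\|_{L^2}^2\le C\E$.
\end{proof}

\begin{rmk}
The example $u'=-u^2$ shows that the rate $1/t$ is optimal. Some condition like (S) is needed even for $N=1$: if $\{m>0\}$ is disconnected, the function equal to $m$ on one component and to $0$ elsewhere is a steady state. Finally, species which are absent initially stay absent by Lemma~\ref{lem:log}. For general data the limit is therefore the ideal free distribution of the species initially present.
\end{rmk}

\section{Eventual regularity in any dimension}\label{sec:reg}

For $d\ge3$ small balls have polynomially small capacity, and \eqref{eq:tru} is no longer available. We show instead that overcrowded regions disappear much faster than a rare species can die in them.

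\begin{theo}\label{th:reg}
Let $d$ and $N$ be arbitrary, and assume (C). For every solution there are $T<\infty$ and $I\subset\{1,\dots,N\}$ such that on $[T,\infty)\times\Ob$ the solution is classical, $u_i>0$ for $i\in I$, $u_j\equiv0$ for $j\notin I$, and
$$
\|u(t)-u^I\|_{\cC^2(\Ob)}\le Ce^{-\omega(t-T)}.
$$
The constants $C,\omega>0$ depend only on $\Omega,A,m$.
\end{theo}

\subsection{Comparison with classical solutions}

Before the proof we need three estimates. Assume (C), fix $I$, and let $J$ be its complement. Let
$$
X=\{\phi\in\cC^{2,1/2}(\Ob;\R^I):\ \p_\nu\phi=0\},
$$
with norm $\|\cdot\|_X$; if $I=\emptyset$, then $X=\{0\}$. For $\phi\in X$ define $v=v[\phi]$ by
$$
v_I=u_I^I-A_I^{-1}\phi,\qquad v_J=0 .
$$
Its fitness $h=f(x,v)$ satisfies $h_I=\phi$. By (C) there is $\eps_0>0$ such that $\|\phi\|_X\le\eps_0$ implies $v_i\ge c$ for $i\in I$ and $h_j\ge c$ for $j\in J$.

By Lemma~\ref{lem:stab} in the Appendix there is $\eps_1>0$ such that every $\phi$ with $\|\phi\|_X\le\eps_1$ generates a classical solution $v[S_t\phi]$ of \eqref{eq:sys}, with $\|S_t\phi\|_X\le\eps_0$. On this ball,
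\begin{equation}\label{eq:stab}
S_t0=0,\qquad\|S_t\phi-S_t\phi'\|_X\le Ce^{-\omega t}\|\phi-\phi'\|_X .
\end{equation}

Given $u$ and $\phi$, we write $w=u-v$, $g=Aw=h-f$, $\Gamma=\sum_iu_i|\nabla g_i|^2$, and
$$
\cH=\cH(u|\phi)=\frac12\int Aw\cdot w,\qquad\cM=\sum_{j\in J}\int u_j,\qquad\cR=\int\Gamma .
$$
Note that $w_J=u_J$. Let $\|\phi\|_X\le\eps_0$ and $q=Aw\cdot w=A^{-1}g\cdot g$. Fix $\delta_0>0$, independent of $\phi$, such that $q\le2\delta_0$ implies $u_i\ge v_i/2$ for $i\in I$. On the set $\{q\le2\delta_0\}$ we have $|w_i|\le u_i$ for all $i$. Since $\nabla q=2\sum_iw_i\nabla g_i+O(|w|^2)$, it follows that
\begin{equation}\label{eq:gradq}
|\nabla q|\le C\big(|w|^{1/2}\Gamma^{1/2}+|w|^2\big)\qquad\text{on }\{q\le2\delta_0\}.
\end{equation}
Hence the cutoff $\chi=\vartheta(q/\delta_0)$ satisfies
\begin{equation}\label{eq:chi}
\chi|\nabla g_I|^2+|\nabla\chi|^2\le C(\Gamma+|w|^2),\qquad1+|u|\le C|w|\ \text{ on }\{\chi<1\}.
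\end{equation}

\begin{lem}[Relative entropy]\label{lem:rel}
Let $u$ be a solution, $s$ a regular time and $\|\phi\|_X\le\eps_1$. Compute $\cH,\cM,\cR$ at time $t\ge s$ from $u(t)$ and $S_{t-s}\phi$, and let $Y=\cH+\cM$. Then
\begin{gather}
Y(t)+\frac12\int_s^t\cR\le e^{C(t-s)}Y(s),\label{eq:rel}\\
\cM'\ge c\cM-C\int|w|^3 .\label{eq:mass}
\end{gather}
\end{lem}

\begin{proof}
Write $\langle a,b\rangle=\nabla a\cdot\nabla b+ab$. We have $\cH=\E(u)+\int h\cdot u-(\E(v)+\int h\cdot v)$, and the last bracket has time derivative $\int\p_th\cdot v$. The equation for $v$ gives
$$
\int\p_th\cdot w=-\int\p_tv\cdot g=-\sum_i\int v_i\langle h_i,g_i\rangle .
$$
Using \eqref{eq:EDI}, and \eqref{eq:weak} with $\varphi=h_i$, we obtain
\begin{align*}
[\cH]_s^t&\le\sum_i\int_s^t\!\!\int\big(-u_i\langle f_i,f_i\rangle+u_i\langle f_i,h_i\rangle-v_i\langle h_i,g_i\rangle\big)\\
&=\sum_i\int_s^t\!\!\int\big(-u_i\langle g_i,g_i\rangle+w_i\langle h_i,g_i\rangle\big).
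\end{align*}
Clearly $\int w_ih_ig_i\le C\cH$. For $j\in J$ we have $\int w_j\nabla h_j\cdot\nabla g_j\le C\sqrt{\cM\cR}$. For $i\in I$ we split
$$
w_i=\chi w_i+(1-\chi)u_i-(1-\chi)v_i .
$$
By \eqref{eq:chi} the first two parts contribute at most $C(\cH+\sqrt{\cH\cR})$ to $\int w_i\nabla h_i\cdot\nabla g_i$. In the third part $\nabla g_i$ is not controlled, so we integrate by parts. Since $\p_\nu h_i=0$,
$$
\Big|\int(1-\chi)v_i\nabla h_i\cdot\nabla g_i\Big|\le C\int|w|\big(1-\chi+|\nabla\chi|\big)\le C(\cH+\sqrt{\cH\cR}).
$$
Also $\cM'=\sum_{j\in J}\int u_j(h_j-g_j)\le CY$. Young's inequality and Gr\"onwall's lemma give \eqref{eq:rel}. Finally, for $j\in J$ we have $h_j-g_j\ge c-C|w|^2$ and $u_j\le|w|$, which proves \eqref{eq:mass}.
\end{proof}

The error term in \eqref{eq:mass} is of higher order. Set
$$
\kappa=\frac2{d+4},\qquad\sigma=\frac1{4(d+6)},\qquad\text{so that }\ 4\sigma\le\kappa,\quad\sigma\le\frac18 .
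$$

\begin{lem}\label{lem:cubic}
If $u$ is a state, $\|\phi\|_X\le\eps_0$ and $\cH\le1$, then $\int|w|^3\le C\cH^\kappa(\cR+\cH)$.
\end{lem}

\begin{proof}
Let $\psi=\min\{q,2\delta_0\}^{3/4}+((Au\cdot u)^{3/4}-\Lambda)_+$, with $\Lambda\ge1$ so large that the second term vanishes for $|w|\le1$. Then $c|w|^3\le\psi^2\le C|w|^3$. From \eqref{eq:gradq} and
$$
\nabla(Au\cdot u)=2\sum_iu_i\nabla g_i+O(1+|u|^2)
$$
we get $|\nabla\psi|^2\le C(\Gamma+\psi^2)$. States belong to $L^3$, so $\psi\in H^1$. With $\theta=d/(d+4)$, the Gagliardo-Nirenberg inequality gives
$$
\int\psi^2\le C\|\psi\|_{H^1}^{2\theta}\|\psi\|_{L^{4/3}}^{2(1-\theta)}\le C\Big(\cR+\int\psi^2\Big)^\theta\cH^{3(1-\theta)/2}.
$$
Since $(1-\theta)/2=\kappa$, this yields $\int\psi^2\le C(\cH^\kappa\cR^\theta\cH^{1-\theta}+\cH^{3/2})$. The claim follows because $\kappa\le1/2$.
\end{proof}

Next we show that a small change of $\phi$ removes the leading part of the relative entropy.

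\begin{lem}\label{lem:refit}
If $u$ is a state, $\|\phi\|_X\le\eps_0$ and $\cH+\cM\le y$ with $0<y\le1$, then there is $\phi'\in X$ with
$$
\|\phi'-\phi\|_X\le Cy^{1/4},\qquad\cH(u|\phi')\le Cy^{2\sigma}(\cR+y).
$$
\end{lem}

\begin{proof}
Let $\ell=y^\sigma$ and $\phi'=\phi-P_{\ell^2}(\chi g_I)$. The operator $P_{\ell^2}$ maps $L^2$ to $H^{2k}$ with norm at most $C_k\ell^{-2k}$. Sobolev's embedding gives
$$
\|\phi'-\phi\|_X\le C\ell^{-(d+6)}y^{1/2}=Cy^{1/4}.
$$
The difference $w'=u-v[\phi']$ satisfies $w'_J=u_J$ and
$$
(Aw')_I=\phi'-f_I=(1-\chi)g_I+(1-P_{\ell^2})(\chi g_I).
$$
Moreover $|w'|\le C(|(Aw')_I|+|u_J|)$. By \eqref{eq:chi},
\begin{gather*}
\|(1-\chi)g_I\|_{L^2}^2\le C\int|w|^3,\qquad\|u_J\|_{L^2}^2\le\Big(\cM\int|w|^3\Big)^{1/2},\\
\|(1-P_{\ell^2})(\chi g_I)\|_{L^2}^2\le\ell^2\|\nabla(\chi g_I)\|_{L^2}^2\le C\ell^2(\cR+\cH).
\end{gather*}
We conclude by Lemma~\ref{lem:cubic} and $2\sigma\le\kappa/2$.
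\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Let $I$ be given by Lemma~\ref{lem:limit}, so that $\cM(t)\to0$. Let $\eps>0$ be small; no constant below depends on it. Choose a regular time $t_0$ such that $\cH(u(t_0)|0)\le\eps/2$, and $\cM(t)\le\eps/2$ for all $t\ge t_0$.

\emph{Step 1: the iteration.} Starting from $\phi_0=0$, we construct regular times $t_k$ and $\phi_k\in X$ with $\|\phi_k\|_X\le\eps_1$ and $Y_k\le\eps$, where
$$
\cH_k=\cH(u(t_k)|\phi_k),\qquad\cM_k=\cM(t_k),\qquad Y_k=\cH_k+\cM_k .
$$
Write $\Phi_k(t)=S_{t-t_k}\phi_k$. If some $Y_k=0$, then $u(t)=v[\Phi_k(t)]$ for $t\ge t_k$ by \eqref{eq:rel}, and the theorem follows from \eqref{eq:stab}. So we assume that this never happens.

Compare $u$ with $v[\Phi_k]$. By \eqref{eq:rel} we have $Y\le CY_k\le1$ on $[t_k,t_k+2]$, and the integral of $\cR$ over this interval is at most $CY_k$. Hence there is a regular time
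$$
t_{k+1}\in[t_k+Y_k^\sigma,\ t_k+2Y_k^\sigma]\qquad\text{with}\qquad\cR(t_{k+1})\le CY_k^{1-\sigma}.
$$
Lemma~\ref{lem:refit} with $y=CY_k$ provides $\phi_{k+1}$ such that
\begin{equation}\label{eq:it1}
\|\phi_{k+1}-\Phi_k(t_{k+1})\|_X\le CY_k^{1/4},\qquad\cH_{k+1}\le CY_k^{1+\sigma}.
\end{equation}
Integrating \eqref{eq:mass} with the help of Lemma~\ref{lem:cubic}, we also get
\begin{equation}\label{eq:it2}
\cM_{k+1}\ge e^{c(t_{k+1}-t_k)}\big(\cM_k-CY_k^{1+\kappa}\big).
\end{equation}

We check that the construction continues. By \eqref{eq:it1}, $\cH_{k+1}\le\eps/2$, so $Y_{k+1}\le\eps$. Next, $Y_l^{1/4}\le\eps^{1/8}(t_{l+1}-t_l)$ and $t_{l+1}-t_l\le2$ for $l\le k$. We sum the differences $\Phi_{l+1}-\Phi_l$, using \eqref{eq:stab} and $\Phi_0=0$. For $t\ge t_k$ this gives
\begin{equation}\label{eq:small}
\|\Phi_k(t)\|_X\le C\eps^{1/8}\sum_{l<k}e^{-\omega(t-t_{l+1})}(t_{l+1}-t_l)\le C\eps^{1/8}.
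\end{equation}
Thus $\|\phi_{k+1}\|_X\le C\eps^{1/8}\le\eps_1$.

\emph{Step 2: the mass never dominates.} Suppose that $\cH_k\le\cM_k$ for some $k$, so that $0<Y_k\le2\cM_k$. Since $\sigma<\kappa$ and $\eps$ is small, \eqref{eq:it2} and \eqref{eq:it1} give
$$
\cM_{k+1}\ge(1+cY_k^\sigma)(1-CY_k^\kappa)\cM_k\ge\cM_k,\qquad\cH_{k+1}\le C\eps^\sigma\cM_k\le\cM_{k+1}.
$$
By induction $\cM_n\ge\cM_k>0$ for all $n\ge k$. Then $t_{n+1}-t_n\ge\cM_k^\sigma$, so $t_n\to\infty$. This contradicts $\cM(t)\to0$.

\emph{Step 3: conclusion.} Thus $\cM_k<\cH_k$ for all $k$, and
$$
Y_{k+1}\le2\cH_{k+1}\le CY_k^{1+\sigma}\le Y_k/2 .
$$
Consequently $T=\lim t_k$ is finite. By \eqref{eq:stab} and \eqref{eq:it1}, $\Phi_k(T)$ converges in $X$ to some $\phi_\infty$, and $\|\phi_\infty\|_X\le\eps_1$ by \eqref{eq:small}. For $t\ge T$ we have $\Phi_k(t)\to S_{t-T}\phi_\infty$, while \eqref{eq:rel} gives
$$
\cH(u(t)|\Phi_k(t))\le e^{C(t-t_0)}Y_k\to0 .
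$$
So $u(t)=v[S_{t-T}\phi_\infty]$ for all $t\ge T$, and \eqref{eq:stab} completes the proof.
\end{proof}

\subsection{The conjecture in higher dimensions}

\begin{theo}\label{th:alld}
Let $d$ and $N$ be arbitrary, assume (C), and let $u$ be a solution such that no component of $u^0$ vanishes identically. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item no mass $M_i$ vanishes at a finite time (this is automatic for $d\le2$);
\item $u\in L^1_{loc}((0,\infty);L^\infty(\Omega))$;
\item $N\ge2$, $A$ is constant, and its off-diagonal entries are equal and positive.
\end{enumerate}
Then \eqref{eq:conj} holds. Moreover $u$ is classical and strictly positive after a finite time, and $\|u(t)-u^\infty\|_{\cC^2}=O(e^{-\omega t})$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:bdd} in the Appendix, (iii) implies (ii). The masses are positive for small times, and $M_i'\ge-C(1+\|u\|_{L^\infty})M_i$. So (ii) implies (i). Under (i), the set $I$ in Theorem~\ref{th:reg} contains all species. The masses are then continuous, positive, and have positive limits. Hence they are bounded from below, and \eqref{eq:conj} follows from \eqref{eq:eep} as in Theorem~\ref{th:conj}.
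\end{proof}

\section{Appendix}\label{sec:app}

\subsection*{Linearized stability}

We use the notation of Section~\ref{sec:reg}. The next lemma is an instance of a standard principle, see \cite{Lun}.

\begin{lem}\label{lem:stab}
There are $\eps_1,\omega>0$ such that for $\|\phi\|_X\le\eps_1$ the system \eqref{eq:sys} has a global classical solution $v[S_t\phi]$ with $S_0\phi=\phi$ and $\|S_t\phi\|_X\le\eps_0$. Estimate \eqref{eq:stab} holds, and $S_tS_s\phi=S_{t+s}\phi$ whenever $\|S_s\phi\|_X\le\eps_1$.
\end{lem}

\begin{proof}
In terms of $\phi$ the system reads $\p_t\phi=\mathcal L\phi+B(\phi,\phi)$, $\p_\nu\phi=0$, where
$$
\mathcal L\phi=A_I\big(\dive(u_i^I\nabla\phi_i)-u_i^I\phi_i\big)_{i\in I}.
$$
The bilinear map $B$ is bounded from the parabolic H\"older space of order $5/2$ to that of order $1/2$. Let $\mathcal X$ and $\mathcal Y$ be these spaces on $[0,\infty)\times\Ob$, normed by the supremum over $n$ of $e^{\omega n}$ times the H\"older norm on $[n,n+1]\times\Ob$.

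The matrix $A_I\diag(u_I^I)$ is diagonalizable with positive eigenvalues. With frozen coefficients, the principal part thus splits into heat equations with Neumann conditions, and the Schauder theory of \cite[Chapter VII]{LSU} applies. Moreover
$$
\int A_I^{-1}\mathcal L\phi\cdot\phi=-\sum_{i\in I}\int u_i^I(|\nabla\phi_i|^2+\phi_i^2)\le-2\omega\int A_I^{-1}\phi\cdot\phi
$$
for some $\omega>0$. We combine the resulting $L^2$ decay with the Schauder estimates on time intervals of length two. It follows that the solution of $\p_t\phi=\mathcal L\phi+F$, $\p_\nu\phi=0$, satisfies $\|\phi\|_{\mathcal X}\le C(\|\phi(0)\|_X+\|F\|_{\mathcal Y})$. The contraction principle in a small ball of $\mathcal X$ gives existence, uniqueness in that ball, and Lipschitz dependence on the datum. All assertions follow.
\end{proof}

\subsection*{A chain rule}

\begin{lem}\label{lem:chain}
Let $\beta\in\cC^2(\R^N_+)$ be constant outside a bounded set. Then every solution satisfies
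$$
\frac{d}{dt}\int\beta(u)=\sum_i\int u_i\big(\nabla f_i\cdot\nabla[\p_i\beta(u)]+f_i\,\p_i\beta(u)\big).
$$
\end{lem}

\begin{proof}
Let $K_\tau$ be the kernel of $P_\tau$, and put $u^\tau=P_\tau u$, $\varphi_i^\tau=P_\tau[\p_i\beta(u^\tau)]$. Testing \eqref{eq:weak} with $K_\tau$ gives
$$
\frac d{dt}\int\beta(u^\tau)=\sum_i\int u_i(\nabla f_i\cdot\nabla\varphi_i^\tau+f_i\varphi_i^\tau).
$$
As $\tau\to0$, the functions $\varphi_i^\tau$ are uniformly bounded and converge to $\p_i\beta(u)$, strongly in $L^2_tL^2_x$ and weakly in $L^2_tH^1_x$, on bounded time intervals. To pass to the limit it suffices to bound $u_i\nabla\varphi_i^\tau$ in $L^2_tL^2_x$.

Since $\p_i\beta$ is bounded and $z_i\p_i\beta(z)$ is Lipschitz, we have $z_i|\p_i\beta(z')-\p_i\beta(z)|\le C|z'-z|$. Since $\int\nabla_xK_\tau(x,y)\,\rd y=0$, it follows that
$$
|u_i\nabla\varphi_i^\tau|(x)\le C\int|\nabla_xK_\tau(x,y)|\big(|u^\tau(y)-u(y)|+|u(y)-u(x)|\big)\rd y .
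$$
We use the classical bound $|\nabla_xK_\tau|\le C\tau^{-(d+1)/2}e^{-c|x-y|^2/\tau}$ for $\tau\le1$, the estimate $\|u^\tau-u\|_{L^2}\le\sqrt\tau\|\nabla u\|_{L^2}$, and an $H^1$ extension of $u$ to $\R^d$. They show that the right-hand side has $L^2(\Omega)$ norm at most $C\|u\|_{H^1}$, with $C$ depending on $\beta$.
\end{proof}

\subsection*{Equal interspecific competition}

\begin{prop}\label{prop:bdd}
Let $N\ge2$, and let $A$ be constant with $a_{ij}=a>0$ for $i\ne j$. Then every solution is bounded on $[t_1,t_2]\times\Omega$ whenever $0<t_1<t_2<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of entropies.} Write $a_{ii}=a(1+\eps_i)$. Since $A$ is positive definite, at most one $\eps_i$ is nonpositive. So we may assume that $\alpha_i=1/\eps_i>0$ for $i<N$. Then $\det A>0$ means that $\lambda=1+\eps_N(1+\sum_{i<N}\alpha_i)>0$. For $\theta=(\theta_1,\dots,\theta_{N-1},1)$ and $p\ge2$ put
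$$
b=1+\eps_N\sum_{i<N}\alpha_i\theta_i,\qquad R=b^{-\lambda/\eps_N}\prod_{i<N}\theta_i^{\alpha_i},\qquad W_p=\frac{R^{p-1}}{b\prod_{i<N}\theta_i}
$$
on the domain $\Theta=\{\theta_i>0,\ b>0\}$. If $\eps_N=0$, read $b^{-\lambda/\eps_N}$ as $\exp(-\sum_{i<N}\alpha_i\theta_i)$. For each sign of $\eps_N$, the function $R|\theta|$ tends to $0$ at the boundary of $\Theta$ and at infinity, and $|\theta|^2W_2$ is integrable. For $z\in\R^N_+$ define
$$
\eta(z)=\eta_p(z)=\int_\Theta(\theta\cdot z)^pW_p\,\rd\theta,\qquad\varrho(z)=\max_\Theta R\,\theta\cdot z .
$$
Then $\varrho$ is comparable to $|z|$, and the maximum is attained in a fixed compact subset of $\Theta$. We have
\begin{equation}\label{eq:eta}
p^{-C}\varrho^p\le\eta\le p^C\varrho^p,\qquad p^{-C}\varrho^{p-2}\le D^2\eta\le p^C\varrho^{p-2}.
\end{equation}
The upper bounds follow from $W_p=R^{p-2}W_2$. The lower bounds follow by integrating over a ball of radius $c/p$ around a maximum point.

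We claim that $S=D^2\eta(z)\diag(z)A$ is symmetric. With $s=\theta\cdot z$,
$$
S_{ij}=ap(p-1)\int_\Theta s^{p-2}\theta_i(s+\eps_j\theta_jz_j)W_p .
$$
Let $k=\lambda+\eps_N/(p-1)$. For large $p$ and $l<N$, integration by parts in $\theta_l$ gives
$$
\int_\Theta s^{p-2}\theta_i\theta_lz_lW_p=\int_\Theta s^{p-1}\theta_i\Big(\frac{k\alpha_l\theta_l}b-\alpha_l-\frac{\delta_{il}}{p-1}\Big)W_p .
$$
We apply this directly if $j<N$, and after substituting $z_N=s-\sum_{l<N}\theta_lz_l$ if $j=N$. In both cases, for $i\ne j$,
$$
S_{ij}=ap(p-1)k\int_\Theta s^{p-1}\theta_i\theta_jb^{-1}W_p=S_{ji}.
$$
The symmetry extends to all $p\ge2$ by analyticity in $p$. It means that $A^{-1/2}D^2\eta A^{-1/2}$ commutes with $A^{1/2}\diag(z)A^{1/2}$. Hence \eqref{eq:eta} gives
\begin{equation}\label{eq:S}
p^{-C}\varrho^{p-2}A\diag(z)A\le S\le p^C\varrho^{p-2}A\diag(z)A .
\end{equation}

\emph{Step 2: the differential inequality.} We now evaluate these functions at $z=u$. Let $Z=\nabla(u-A^{-1}m)$, so that $\nabla f=-AZ$ and $A\diag(u)AZ\cdot Z=G$. By \eqref{eq:S} and the Cauchy-Schwarz inequality for $S$,
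$$
\sum_iu_i\nabla f_i\cdot\nabla[\p_i\eta]=-SZ\cdot\nabla u\le-p^{-C}\varrho^{p-2}G+p^C\varrho^{p-1}.
$$
By homogeneity, $(p-1)D\eta=D^2\eta\,u=SA^{-1}(1,\dots,1)^T$. Therefore
$$
|\nabla[\eta(u)]|^2\le p^C\varrho^{2p-3}(G+\varrho),\qquad\Big|\sum_iu_i\p_i\eta\,\nabla f_i\Big|^2\le p^C\varrho^{2p-1}G .
$$
Also $\sum_iu_if_i\p_i\eta\le Cp\eta$, since $f_i\le m_i$ and $\p_i\eta\ge0$. Let $\Phi$ be smooth, nondecreasing and eventually constant. Lemma~\ref{lem:chain} with $\beta=\Phi(\eta)$ gives
\begin{equation}\label{eq:moser}
\frac d{dt}\int\Phi(\eta)+\int\big(p^{-C}\Phi'-p^C\eta|\Phi''|\big)\varrho^{p-2}G\le p^C\int\big(\Phi'+\eta|\Phi''|\big)(1+\eta).
\end{equation}

\emph{Step 3: iteration.} Call $p$ \emph{good} if $\varrho^p$ and $\varrho^{p-2}G$ are locally integrable on $(0,\infty)\times\Ob$. The good exponents form an interval containing $2$. Let $p$ be good. Replacing $\Phi'(s)$ by $\Phi'(s)\vartheta(s/n)$ and using dominated convergence, we extend \eqref{eq:moser}, in the sense of distributions, to all nondecreasing $\Phi$ with $\Phi'$ and $s\Phi''$ bounded.

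Take first $\Phi(s)=s$. Since $|\nabla\sqrt{1+\eta}|^2\le p^C\varrho^{p-2}(G+\varrho)$, a cutoff in time and the parabolic Sobolev embedding give, for $0<\tau<\tau'<t_2$,
\begin{equation}\label{eq:iter}
\Big(\int_{\tau'}^{t_2}\!\!\int(1+\varrho^p)^{1+2/d}\Big)^{d/(d+2)}\le\frac{C(t_2)\,p^C}{\tau'-\tau}\int_\tau^{t_2}\!\!\int(1+\varrho^p).
\end{equation}
Next take $\Phi'(s)=\big(\frac{1+s}{1+s/n}\big)^\eps$, for which $s|\Phi''|\le\eps\Phi'$. Choose $\eps=p^{-C'}\le2/d$, with $C'$ so large that the bracket on the left of \eqref{eq:moser} is at least $\frac12p^{-C}\Phi'$. By \eqref{eq:iter}, $\eta^{1+\eps}$ is locally integrable. Letting $n\to\infty$, we find that $p(1+\eps)$ is good.

Hence every $p\ge2$ is good. Moser's iteration \cite{Mos} of \eqref{eq:iter}, along $p_n=2(1+2/d)^n$ and $\tau_n=t_1(1-2^{-n-1})$, shows that $\varrho(u)$ is bounded on $[t_1,t_2]\times\Omega$.
\end{proof}

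\end{document}
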